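\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{introtheorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Band edge localization for sign-indefinite potentials]{On localization at internal band edges for sign-indefinite potentials}
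\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study alloy type random Schr\"odinger operators on $L^2(\R^d)$, $d\ge2$, whose single site potential has no definite sign. We prove exponential and dynamical localization at the lower edge of every band of the almost sure spectrum, and show that the integrated density of states is flat to infinite order there. Neither the disorder nor the negative part of the potential has to be small. No symmetry, covering condition or regularity of Floquet eigenvalues is required.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this paper is the family of Schr\"odinger operators
\begin{equation}
H_\omega=-\Delta+V_0+\sum_{j\in\Z^d}\omega_j u_j,\qquad u_j=u(\cdot-j),\qquad\text{on }L^2(\R^d),\quad d\ge2.
\end{equation}
Here $V_0$ is real, bounded and $\Z^d$-periodic. The coupling constants $\omega_j$ are independent with common distribution $\mu$. We assume that $\mu$ has a bounded density and that its support is a compact interval. After a change of $V_0$ and a rescaling of $u$ this interval is $[0,1]$. The \emph{single site potential} $u$ is real, bounded and compactly supported. Throughout the paper it is subject to

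\begin{hypothesis}\label{hyp}
{\rm(i)} There is an open ball $B^+$ on which $u$ or $-u$ has a positive lower bound.
{\rm(ii)} $u\ne0$ a.e.\ on $\supp u$, and $\R^d\setminus\supp u$ is connected.
\end{hypothesis}

Part (i) holds for every continuous $u\not\equiv0$. Part (ii) says that the support has no holes. It is used only in Lemma \ref{l-pair}. Nothing is assumed about the size of $u$, its mean, or the relative size of its positive and negative parts.

Let $\Sigma$ be the almost sure spectrum. We call $E_0\in\Sigma$ a \emph{lower spectral edge} if $(E_0-g,E_0)\cap\Sigma=\emptyset$ for some $g>0$. Spectral projections are denoted by $\mathsf E_{H_\omega}(\cdot)$, and $X$ is the position operator.

\begin{introtheorem}[Localization]\label{t-loc}
Let $E_0$ be a lower spectral edge and $p>0$. There is an interval $I=[E_0,E_0+\delta]$, $\delta>0$, in which $H_\omega$ almost surely has pure point spectrum with exponentially decaying eigenfunctions. Moreover,
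\[
\E\Big\{\sup_{t>0}\big\||X|^pe^{-itH_\omega}\mathsf E_{H_\omega}(I)\chi_{\mathcal K}\big\|\Big\}<\infty
\]
for every compact $\mathcal K\subset\R^d$.
\end{introtheorem}

For $u\ge0$ band edge localization is well understood. It was proved in \cite{KSS} for distributions with thin tails, in \cite{V2}, on the basis of \cite{K99}, for Floquet regular edges, and by Seelmann and T\"aufer \cite{ST} without either restriction. For sign-indefinite $u$ the closest result is Theorem 4 of Kostrykin and Veseli\'c \cite{KV}, see also \cite{V1,HK}. There $u$ is a generalized step function with a sufficiently small negative part, and at internal edges thin tails or Floquet regularity are assumed. Other known results concern weak disorder \cite{K02,BTV}, very negative energies for unbounded couplings \cite{K95}, or $d=1$ \cite{DSS}.

Theorem \ref{t-loc} rests on two finite volume estimates. Let $H^L_\omega$ be the operator on the torus $\R^d/L\Z^d$ formed with the couplings in a cube of $L^d$ lattice sites. Let $N(E)$ be the integrated density of states (IDS), taken left-continuous.

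\begin{introtheorem}[Lifshitz type estimate]\label{t-tail}
Let $E_0$ be a lower spectral edge and $q>0$. For all sufficiently large $L$
\begin{equation}\label{tail}
\PP\{\dist(E_0,\spec H^L_\omega)\le2L^{-1/4}\}\le L^{-q}.
\end{equation}
Moreover, $N(E_0+\varepsilon)-N(E_0)=O(\varepsilon^q)$ as $\varepsilon\downarrow0$.
\end{introtheorem}

At $\inf\Sigma$, Lifshitz tails for sign-indefinite $u$ were obtained by Klopp and Nakamura \cite{KN1,KN2} under reflection symmetry, and by Shen \cite{Sh} in further cases where $\inf\Sigma$ is known explicitly. Klopp and Nakamura also found Bernoulli couplings for which the IDS follows a power law at $\inf\Sigma$. Some assumption on $\mu$ is therefore necessary.

\begin{introtheorem}[Wegner estimate]\label{t-weg}
Let $E_0$ be a lower spectral edge and $q>0$. There are $\delta>0$ and $L_0$ such that
\[
\PP\{\dist(E,\spec H^L_\omega)\le\exp(-L^{1/4})\}\le L^{-q}\qquad\text{for }|E-E_0|\le\delta,\ L\ge L_0.
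\]
\end{introtheorem}

The Wegner estimate of Hislop and Klopp \cite{HK} is stronger, but at internal edges it requires weak disorder.

Two questions are left open. We do not determine the Lifshitz exponent, and we do not treat upper band edges. The two kinds of edges are not symmetric here, since we use that the spectrum below the gap is bounded.

The difficulty at an internal edge is that the edge is neither a monotone nor a concave function of $\omega$. The configurations which attain it are unknown and need not consist of extremal couplings. We make no attempt to find them. We use only that a state with energy near $E_0$ is \emph{stable}: no admissible change of the couplings can lower its energy appreciably. We then show that a stable state is unlikely to exist.

The paper is organized as follows. Section \ref{s-form} makes stability quantitative, and Section \ref{s-single} provides a substitute for spectral averaging. Section \ref{s-ext} excludes spatially extended states near the edge. As a first application, Section \ref{s-gap} produces one configuration whose spectrum omits $E_0$. Copies of it, each containing a pair of free impurities (Section \ref{s-pair}), serve in Section \ref{s-res} to exclude concentrated states. This proves Theorem \ref{t-tail}. Theorems \ref{t-loc} and \ref{t-weg} are proved in Section \ref{s-msa}. Two appendices collect the facts on unique continuation and covering numbers that we need.

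\section{A Convex Form at the Spectral Edge}\label{s-form}

We may assume $E_0=0$ and, substituting $1-\omega_j$ for $\omega_j$ if necessary, $u\ge c_0>0$ on $B^+$. Fix a ball $B$ of radius less than $1/2$ with $\overline B\subset B^+$, a site $e$ with $\supp u\cap\supp u_e=\emptyset$, and an open ball $D$ about the origin containing both supports. Put $B_j=B+j$ and $D_j=D+j$.

Functions are real unless stated otherwise, and distances are taken in the maximum norm. We write $\|\cdot\|_r$ for the norm of the Sobolev space $H^r$, $\|\cdot\|_Q$ for that of $L^2(Q)$, and $\chi_x$ for the characteristic function of the unit cell at a site $x$. Constants $c,C$ do not depend on $L$ or $\omega$. The scale $L$ is always large, and $\ell=\log L$.

For \emph{every} configuration with values in $[0,1]$ one has $\spec H_\omega\subset\Sigma$, and hence $\spec H_\omega^L\subset\Sigma$, see \cite{KSS,St}. Let $\Omega_L=[0,1]^{\Z^d/L\Z^d}$ and, for $\omega\in\Omega_L$,
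\[
K=K_\omega=H_\omega^L+L^{-1},\qquad G=K^{-1}.
\]
The spectrum of $K$ omits $(-g/2,L^{-1})$. On $H^1$ we define
\[
\cA[\phi]=\cA_\omega[\phi]=\la\phi,K\phi\ra+C_0\|K\phi\|_{-2}^2 .
\]
For $|r|\le2$ and a fixed large $\lambda_0$ the norms $\|\cdot\|_r$ and $\|(K+\lambda_0)^{r/2}\cdot\|$ are equivalent. Since the negative spectrum of $K$ lies in $[-C,-g/2]$, the spectral theorem gives, for $C_0$ large,
\begin{equation}\label{form}
\la\phi,|K|\phi\ra\le\cA[\phi]\le C\la\phi,|K|\phi\ra,\qquad \|K\phi\|_{-1}^2+L^{-1}\|\phi\|^2\le C\cA[\phi].
\end{equation}
A site $j$ is called \emph{inner} if $\omega_j\in[1/4,3/4]$.

\begin{lemma}\label{l-form}
There are $e_1,\dots,e_\kappa\in C_0^\infty$, independent of $L$, such that the following holds with $\Pi^1_j\phi=(\la e_i(\cdot-j),u_j\phi\ra)_{i\le\kappa}$.
\begin{enumerate}[\rm(a)]
\item If $f=K\phi$ is supported in $\overline D$ and $\la e_i,f\ra=0$ for all $i$, then $\|f\|_{-1}^2\le C\la\phi,K\phi\ra$. The same is true for $H_\omega$ on $\R^d$ in place of $K$.
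\item If $\omega\pm\xi\in\Omega_L$, then $\cA_{\omega+\xi}[\phi]\le2\cA_\omega[\phi]+C\sum_{\xi_j\ne0}\|u_j\phi\|_{-1}^2$.
\item If all $j\in\cC$ are inner, then $\sum_{j\in\cC}\|u_j\phi\|_{-1}^2\le C\cA[\phi]+C\sum_{j\in\cC}|\Pi_j^1\phi|^2$.
\item If $t>0$ and $\omega_j\in[t,1-t]$ for all $j\in\cC$, then
\[
\sum_{j\in\cC}|\la\phi,u_j\phi\ra|\le Ct^{-1}\cA[\phi]+Ct\sum_{j\in\cC}\|u_j\phi\|_{-1}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, for any $\varepsilon>0$ there are finitely many $e_i$ with
\begin{equation}\label{cpt}
\|f\|_{-2}\le\varepsilon\|f\|_{-1}+\textstyle\sum_i|\la e_i,f\ra|\qquad\text{whenever }\supp f\subset\overline D.
\end{equation}
For small $\varepsilon$ this and \eqref{form} give (a). Let $W=\sum\xi_ju_j$. The supports have bounded overlap, so $\|W\phi\|_{-1}^2\le C\sum\xi_j^2\|u_j\phi\|_{-1}^2$. Now (b) follows from
\begin{equation}\label{par}
\cA_{\omega+\xi}[\phi]+\cA_{\omega-\xi}[\phi]=2\cA_\omega[\phi]+2C_0\|W\phi\|_{-2}^2 .
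\end{equation}
By \eqref{form} the left side of \eqref{par} is at least $c\|W\phi\|^2_{-1}$. Averaging over independent choices $\xi_j=\pm1/4$, $j\in\cC$, and using \eqref{cpt}, we obtain (c). For (d) take $\xi_j=-t\operatorname{sgn}\la\phi,u_j\phi\ra$ on $\cC$ in
$0\le\cA_{\omega+\xi}[\phi]\le C\cA_\omega[\phi]+\la\phi,W\phi\ra+2C_0\|W\phi\|_{-2}^2$.
\end{proof}

For $\zeta\in C_0^\infty(B^+)$ we have $c_0\|\zeta\phi\|^2\le\|u\phi\|_{-1}\|\zeta^2\phi\|_1$. With Caccioppoli's inequality this yields the local estimate
\begin{equation}\label{int}
\|\phi\|_B\le C\|u\phi\|_{-1}+C\|K\phi\|_{H^{-1}(B^+)},
\end{equation}
which holds equally for $H_\omega$. Next, split $\phi$ by the spectral projection of $K$ for $(-\infty,1]$ and apply (U4) of Appendix \ref{a-uc}. Since $H^1(B)$ embeds compactly in $L^2(B)$, we get
\begin{equation}\label{obs}
\|\phi\|_1^2\le C\sum_j|\Pi_j^0\phi|^2+C\|K\phi\|_{-1}^2 ,
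\end{equation}
where $\Pi^0_j\phi$ lists the coefficients of $\phi$ in a fixed finite orthonormal system of $L^2(B_j)$. We put $\Pi_j=(\Pi_j^0,\Pi_j^1)$ and $\Pi_\cC=(\Pi_j)_{j\in\cC}$.

The concentration of states near the edge is measured by
\[
\gamma_j(\omega)=\sup_\phi\frac{\|\phi\|_{B_j}^2}{\cA_\omega[\phi]},\qquad
\Gamma(\omega)=\max_x\,\sup_\phi\frac{\|\chi_x\phi\|^2}{\cA_\omega[\phi]} .
\]
By \eqref{form}, $\|\chi_xG\chi_y\|\le C\Gamma$. Conversely, $\cA^{-1}\le|G|\le G+4/g$. So if $\Gamma>M$ with $M$ large, some $\chi_xG\chi_x$ has an eigenvalue above $M/2$. The same holds for $\gamma_j$ and $1_{B_j}G1_{B_j}$.

\section{Single Site Averaging}\label{s-single}

In this section $s=\omega_0$ varies, all other couplings are fixed, and we write $K_s$ for $K_\omega$. Lemma \ref{l-form}(a) says that on sources supported in $\overline D$ the form $\la f,Gf\ra$ has at most $\kappa$ non-positive squares. As in the theory of Pontryagin spaces, this limits the size of almost neutral families.

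\begin{lemma}\label{l-neutral}
Let $m_0=2\kappa+6$, and let $s_1,\dots,s_{m_0}\in[0,1]$ have mutual distances at least $\delta$. Suppose $K_{s_i}\phi_i=f+h_i$, where $f\in L^2$ vanishes on $B^+$ and $h_i$ vanishes outside $B$. Suppose also that
\[
\|h_i\|\le\eta,\qquad|\la h_i,\phi_k\ra|\le\eta^2\ \text{ for all }i,k,\qquad|\la\phi_i,u\phi_k\ra|\le\eta^2\ \text{ for }i\ne k.
\]
Then $\min_i\|\phi_i\|_B\le C\delta^{-m_0}\eta$.
\end{lemma}

\begin{proof}
Discard the smallest and the largest $s_i$. Of the rest keep $n=\kappa+2$ indices for which the numbers $\la\phi_i,u\phi_i\ra$ are all non-negative or all non-positive. Put $s_*=0$ in the first case and $s_*=1$ in the second. With $t_i=s_i-s_*$ and $K=K_{s_*}$ we have $|t_i|\ge\delta$ and $t_i\la\phi_i,u\phi_i\ra\ge0$.

For a unit vector $(c_i)$ with $\sum c_i=0$ let $\Phi_r=\sum c_it_i^r\phi_i$. Then $K\Phi_0=\sum c_ih_i-u\Phi_1$, whence $\la\Phi_0,K\Phi_0\ra\le C\eta^2$. We can choose $(c_i)$ so that Lemma \ref{l-form}(a) applies, and obtain $\|u\Phi_1\|_{-1}\le C\eta$.

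Take $\zeta\in C_0^\infty(B^+)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B$. Set $A_r=\|\zeta^{2r}\Phi_r\|$ and $A=\eta+\max_{1\le r\le n}A_r$. As $\Phi_{n+1}$ is a combination of $\Phi_1,\dots,\Phi_n$ with bounded coefficients, $A_{n+1}\le CA$. In $L^2(B^+)$ we have $K\Phi_r=-u\Phi_{r+1}+O(\eta)$. Hence, by Caccioppoli's inequality,
\[
\|\zeta^{2r+2}K\Phi_r\|+\|\zeta^{2r+1}\nabla\Phi_r\|\le CA,\qquad1\le r\le n.
\]
It follows that $c_0A_1^2\le\la u\Phi_1,\zeta^4\Phi_1\ra\le C\eta A$ and, for $2\le r\le n$,
\[
c_0A_r^2\le|\la\Phi_{r-1},K(\zeta^{4r}\Phi_r)\ra|+C\eta A\le C(A_{r-1}+\eta)A .
\]
By induction $A_r\le CA(\eta/A)^{2^{-r}}$, and so $A\le C\eta$. Inverting a Vandermonde matrix gives $|c_it_i|\,\|\phi_i\|_B\le C\delta^{1-n}\eta$ for each $i$. Some $|c_i|$ is at least $n^{-1/2}$.
\end{proof}

\begin{corollary}\label{c-avg}
There is $\sigma>0$ such that $|\{\omega_j\in[0,1]:\gamma_j(\omega)>M\}|\le CM^{-\sigma}$ for all $M\ge1$ and all values of the other couplings.
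\end{corollary}

\begin{proof}
Let $j=0$ and let $M$ be large. If the measure exceeds $2m_0\delta$, the set contains $m_0$ points $s_i$ at mutual distances at least $\delta$. For each of them there is $\phi_i$ with $\|\phi_i\|_B=1$ such that $h_i=K_{s_i}\phi_i$ vanishes outside $B$ and $\|h_i\|\le2/M$. Since
$(s_i-s_k)\la\phi_i,u\phi_k\ra=\la h_i,\phi_k\ra-\la\phi_i,h_k\ra$,
Lemma \ref{l-neutral} applies with $\eta^2=4/(M\delta)$. It gives $M\delta^{2m_0+1}\le C$.
\end{proof}

\section{Extended States}\label{s-ext}

The next theorem says that if concentrated states near the edge are unlikely, then so are all states near the edge. It will be applied to two different measures.

\begin{theorem}\label{t-ext}
There is $\alpha\in(0,1)$, and for every $q$ there is $q'$, such that the following holds for large $L$ and $M=L^\alpha$. Let $\nu$ be a probability measure with a density on $\Omega_L$. Assume that the conditional density of each $\omega_j$, given the other couplings, is at most $M^2$ wherever $\Gamma\le M$. Assume also $\nu\{\Gamma>M\}\le L^{-q'}$. Then $\nu\{\|G\|>L^{1/5}\}\le L^{-q}$.
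\end{theorem}

\begin{proof}
Here $\E$ refers to $\nu$. Fix a site $y$ and a unit vector $f=\chi_yf$. Put
\[
\psi=Gf,\qquad a_j=\|\psi\|_{D_j},\qquad a_j'=\|\psi\|_{B_j},\qquad F_j=\la\psi,u_j\psi\ra .
\]

\emph{Step 1.} Let $f$ vanish on $D_j$, and let only $s=\omega_j$ vary. With $C_1=40m_0$ we claim that
\[
Z=\{s:\ \Gamma\le M,\ a_j'\ge a_j/M>0,\ |F_j|\le M^{-C_1}a_j^2\}
\]
has measure at most $CM^{-6}$. Let $J\subset[0,1]$ be an interval of length $h=M^{-6}$ containing some $s_0\in Z$, and let $a=a_j(s_0)$. By the Neumann series, $\psi_s|_{D_j}$ is holomorphic for $|s-s_0|\le c/M$, and $\|\psi_s-\psi_{s_0}\|_{D_j}\le CM|s-s_0|a$. So $F_j$ extends holomorphically to this disc with $|F_j|\le Ca^2$. On $J$ we have $a_j'\ge a/(2M)$ and $a_j\le2a$.

By the resolvent identity, $\la\psi_s,u_j\psi_{s'}\ra$ is the mean of $F_j$ over $[s,s']$. Lemma \ref{l-neutral} with $h_i=0$ and equally spaced points of $J$ therefore gives
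\[
\sup\nolimits_J|F_j|\ge cM^{-12m_0-2}a^2 .
\]
If $Z\cap J$ contained $k=3m_0$ points at mutual distances at least $h^2$, Lagrange interpolation would give $\sup_J|F_j|\le C(M^{-C_1}h^{-k}+(Mh)^k)a^2\le CM^{-15m_0}a^2$. This is impossible. Hence $|Z\cap J|\le Ch^2$, and the claim follows.

If $\Gamma\le M$ at $s$, then $\psi_s=\psi_{s'}+(s'-s)G_su_j\psi_{s'}$ shows that $a_j(s)\le CMa_j(s')$ for all $s'$. Set $t=M^{-C_1-6}$. The set $Z\cup[0,t]\cup[1-t,1]$ has measure at most $CM^{-6}$, so the bound on the conditional density yields
\begin{equation}\label{unstable}
\E\{a_j'^2;\,\Gamma\le M\}\le CM^{-2}\,\E\{a_j^2\}+M^{C_1}\,\E\{|F_j|;\,t\le\omega_j\le1-t\}.
\end{equation}

\emph{Step 2.} Let $n$ be large; constants may now depend on $n$. Choose a smooth weight $\theta$ comparable to $(1+t^2|x-y|)^n$ with $|\nabla\theta|+|\Delta\theta|\le Ct^2\theta$. Then $\phi=\theta\psi$ satisfies $\|K\phi\|_{-1}\le C(1+t^2\|\phi\|)$, and hence $\cA[\phi]\le C(t^2\|\phi\|^2+t^{-2})$. Lemma \ref{l-form}(d) and \eqref{obs} give
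\[
\sum_{t\le\omega_j\le1-t}\theta(j)^2|F_j|\le C(t\|\phi\|^2+t^{-3}),\qquad\|\phi\|^2\le C\sum_j\theta(j)^2a_j'^2+C .
\]
The sites excluded in Step 1 contribute at most $CM^2$ to the last sum if $\Gamma\le M$. Moreover, $\|\phi\|\le CL^{n+1}$ for every $\omega$. With \eqref{unstable} and $q'=2n+2$ we arrive at
\[
\E\|\phi\|^2\le CM^{-2}\,\E\|\phi\|^2+CM^{C_1}t^{-3}.
\]
Fix $\alpha$, independently of $n$, so that $M^{C_1}t^{-3}\le L$ and $M(Mt^{-2})^d\le L^{1/6}$. If $\chi^y$ is the characteristic function of $\{|x-y|\ge Mt^{-2}\}$, then $\E\|\chi^yGf\|^2\le CLM^{-2n}$.

Apply this to the first $L^{d(d+2)}$ Neumann eigenfunctions of each cell. A unit vector $f=\chi_yf$ orthogonal to them satisfies $\|Gf\|\le CL\|f\|_{-1}\le CL^{-d-1}$. If $n$ is large, then with probability at least $1-L^{-q}$ we thus have $\|\chi^yG\chi_y\|\le L^{-d}$ for all $y$, and $\Gamma\le M$. On this event Schur's test gives $\|G\|\le CL^{1/6}$.
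\end{proof}

From now on $\alpha$ is fixed and $M=L^\alpha$.

\section{A Configuration With a Gap at the Edge}\label{s-gap}

For $u\ge0$ the following statement is a consequence of monotonicity. In general we obtain it by reweighting the couplings so that concentrated states are suppressed.

\begin{theorem}\label{t-gap}
There is a periodic configuration $\omega^*$ with values in $[1/3,2/3]$ such that $0\notin\spec H_{\omega^*}$.
\end{theorem}

\begin{proof}
In this proof all couplings lie in $[1/3,2/3]$. Let $\Pi=(\Pi_j)_j$, and consider the matrix
\[
P=(1+\Pi\cA^{-1}\Pi^*)^{-1}=1-\Pi(\cA+\Pi^*\Pi)^{-1}\Pi^* .
\]
It satisfies $c/L\le P\le1$ and
\begin{equation}\label{var}
\la\xi,P\xi\ra=\min_\phi\big(\cA[\phi]+|\Pi\phi-\xi|^2\big).
\end{equation}
We show that the probability measure $\nu$ with density proportional to $(\det P)^\beta$ satisfies the assumptions of Theorem \ref{t-ext} for $q=1$, provided $\beta$ is a large constant.

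Fix $j$, and let a dot denote the derivative in $s=\omega_j$. By \eqref{obs} the form $\cA+\Pi^*\Pi$ is uniformly coercive on $H^1$. Conjugation with a smoothed weight $e^{\varepsilon|x-j|}$ changes it by $O(\varepsilon)$, so its inverse obeys a Combes--Thomas estimate. Since every term of $\dot\cA$ contains the factor $u_j$, we get
\begin{equation}\label{decay}
|\dot P_{kk'}|\le Ce^{-c|k-j|-c|k'-j|}.
\end{equation}
Put $\cE_j=\cA+\Pi_j^*\Pi_j$. The form $\cA$ is a quadratic polynomial in $s$, and by Lemma \ref{l-form}(b),(c) we have $0\le\cA(s')\le C\cE_j(s)$ for $|s'-s|\le1/4$. Thus $\pm\dot\cA\le C\cE_j$ and $\pm\ddot\cA\le C\cE_j$.

Let $P'$ be $P$ with the rows and columns of site $j$ deleted. Then $\det P=\det P'\det S$ with the Schur complement
\[
S=(1+\Pi_j\cA^{-1}\Pi_j^*)^{-1}=1-\Pi_j\cE_j^{-1}\Pi_j^* .
\]
Let $p(s)$ be the principal minor of $S$ belonging to $\Pi^1_j$. By Jacobi's identity for minors,
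\[
\det P=\det P'\cdot p/\Delta_j,\qquad\Delta_j=\det(1+\Pi^0_j\cA^{-1}\Pi_j^{0*})\le(1+\gamma_j)^C .
\]
Divide $[1/3,2/3]$ into intervals $J$ of length comparable to $M^{-c_1}$, with $c_1>0$ small. We examine the three factors on $J$.

By \eqref{var}, $\pm\dot P'\le CP'$. So $P'^{-1/2}\dot P'P'^{-1/2}$ has norm at most $C$. By \eqref{decay} it is within distance $1$, in trace norm, of a matrix of rank $C\ell^d$. Hence $|\partial_s\log\det P'|\le C\ell^d$, and $\det P'$ varies at most by a factor $2$ on $J$.

The matrix $S$ is holomorphic and bounded in a fixed complex neighborhood of $J$, and $p\ge L^{-C}$ on $J$. So on $J$ the function $p$ agrees up to a factor $2$ with a Taylor polynomial of bounded degree. By the Remez inequality, $p\ge c\max_Jp$ on half of $J$.

Finally, Corollary \ref{c-avg} gives $\Delta_j\le M^{1/4}$ on three quarters of $J$ if $c_1$ is small.

Consequently, if $s\in J$ and $\Delta_j(s)>M^{1/2}$, then $\det P(s)\le CM^{-1/4}\det P(s')$ for all $s'$ in a quarter of $J$. This proves
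\[
\nu\{\Delta_j>M^{1/2}\}\le4(CM^{-1/4})^\beta .
\]
Applying \eqref{obs} to $\phi$ multiplied by a smoothed weight $e^{-\varepsilon|\cdot-x|}$, and absorbing the terms of order $\varepsilon$, we find
$\|\chi_x\phi\|^2\le C\sum_je^{-2\varepsilon|j-x|}|\Pi_j^0\phi|^2+C\cA[\phi]$.
Thus $\Gamma\le C\max_j\Delta_j$, and $\nu\{\Gamma>M\}\le L^{-q'}$ for large $\beta$.

If $\Gamma\le M$ at $s_0$, then $S\ge c/M$ there, and so $|\partial_s\log\det P|\le CM$ for $|s-s_0|\le c/M$. The conditional density at $s_0$ is therefore at most $C_\beta M\le M^2$.

Theorem \ref{t-ext} now provides an $\omega$ with $\|G\|\le L^{1/5}$. The Floquet fibers of its periodic extension $\omega^*$ differ from $K$ by first order operators with coefficients $O(1/L)$. They are therefore uniformly invertible.
\end{proof}

\section{Pairs of Impurities}\label{s-pair}

Fix $w\in(0,1/12]$ such that $\|H_\omega^{-1}\|\le C$ for all complex $\omega$ with $\sup_j|\omega_j-\omega^*_j|\le2w$. A \emph{background} is an operator $H=H_\omega$ on $\R^d$ with real $\omega$, $\sup_j|\omega_j-\omega_j^*|\le w$, $\omega_0=\omega_0^*$ and $\omega_e=\omega_e^*$. Put $v_1=u$, $v_2=u_e$ and, for $s\in[-w,w]^2$,
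\[
W_s=s_1v_1+s_2v_2,\qquad R_s=(H+W_s)^{-1},\qquad R=R_0 .
\]
For a solution $\varphi\in H^1(D)$ of $H\varphi=0$, thought of as an incident wave, let
\[
\varphi_s=\varphi-R_sW_s\varphi,\qquad F(s;\varphi)=(\la\varphi_s,v_i\varphi_s\ra)_{i=1,2},\qquad b(\varphi)=\|v_1\varphi\|_{-1}+\|v_2\varphi\|_{-1}.
\]
Since $\varphi=\varphi_s+RW_s\varphi_s$, the numbers $b(\varphi_s)$ and $b(\varphi)$ are comparable. Also,
\begin{equation}\label{lip}
|F(s;\varphi)-F(s;\varphi')|\le C\big(b(\varphi)+b(\varphi')\big)\|\varphi-\varphi'\|_{H^1(D)}.
\end{equation}
An \emph{$n$-grid} is the intersection of $[-w,w)^2$ with a translate of $(2w/n)\Z^2$.

The next lemma says that a given incident wave is stable only for few values of $s$. It is a higher-dimensional relative of a theorem of Killip and Sims \cite{KS}.

\begin{lemma}\label{l-pair}
For every $\theta>0$ there is $n_0$ such that for every background, every solution $\varphi$ with $b(\varphi)>0$ and every $n_0$-grid, at most $\theta n_0^2$ grid points satisfy $|F(s;\varphi)|\le b(\varphi)^2/n_0$.
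\end{lemma}

For the proof we need

\begin{lemma}\label{l-kry}
Let $f\in H^{-1}$. Suppose that $f=u\varphi_0$ on $B$, where $H\varphi_0=0$ in $B$, and that $\la f,(Ru)^nRf\ra=0$ for all $n\ge2$. Then $uRf=0$.
\end{lemma}

\begin{proof}
Let $\varphi_n=(Ru)^{n-1}Rf$ for $n\ge1$, and let $Y$ be the span of the $u\varphi_n$, $n\ge1$. The form $\la h,Rh\ra$ vanishes on $Y$, so $\dim Y\le\kappa$ by Lemma \ref{l-form}(a). On $B$ we have $u^{-1}H\varphi_{n+1}=\varphi_n$ for $n\ge0$. If some $\varphi_n|_B$ were non-zero, the first such restriction and all later ones would be linearly independent. Hence all $\varphi_n$ vanish on $B$.

If $Y\neq\{0\}$, there is $h\ne0$ in its complexification with $uRh=\lambda h$. If $\lambda\ne0$, then $Rh$ solves $(H-u/\lambda)Rh=0$ and vanishes on $B$, so $h=0$ by unique continuation. If $\lambda=0$, the $H^2$-function $Rh$ vanishes a.e.\ on $\{u\ne0\}$. Then so does $h=HRh$, and again $h=0$. Thus $Y=\{0\}$.
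\end{proof}

The lemma holds equally for $u_e$ and $B_e$.

\begin{proof}[Proof of Lemma \ref{l-pair}]
Put $f_i=v_i\varphi$ and $f_s=s_1f_1+s_2f_2$. Then $F$ is the gradient in $s$ of
\[
\tau=\la\varphi,W_s\varphi\ra-\la f_s,R_sf_s\ra=\la\varphi,W_s\varphi\ra-\la f_s,Rf_s\ra+\la Rf_s,W_sR_sf_s\ra .
\]
Suppose there are counterexamples for all $n_0$, normalized by $b(\varphi)=1$. The last two terms of $\tau$ are holomorphic and uniformly bounded near $[-w,w]^2$. The linear term is bounded too, because $F$ is small somewhere. A subsequence of the functions $\tau$ converges. The gradient of the limit vanishes on a set of positive measure, so the limit is zero.

Along a further subsequence the backgrounds converge coordinatewise, $f_i$ converges weakly in $H^{-1}$, and, by \eqref{int}, $\varphi$ converges weakly on $B$ and on $B_e$ to a solution. We keep the same notation for the limits. The quadratic term of $\tau$ tends to zero, and
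$\|f_i\|_{-1}^2\le C|\la f_i,Rf_i\ra|+C\|f_i\|_{-2}^2$
as in \eqref{form}. Since $f_i$ converges strongly in $H^{-2}$, the limit $(f_1,f_2)$ is not zero. The functions $R_sf_s$ converge in $L^2_{\rm loc}$, so the last term of $\tau$, which is its part of degree at least three, passes to the limit. Hence the limiting $\la f_s,R_sf_s\ra$ is a quadratic polynomial.

Let $z_i=Rf_i$. Restricting $s$ to the axes and using Lemma \ref{l-kry}, we get $v_iz_i=0$. With $z_s=s_1z_1+s_2z_2$ and $h=v_1z_2+v_2z_1$ this means $(H+W_s)z_s=f_s+s_1s_2h$. Therefore
\[
\la f_s,R_sf_s\ra=\la z_s,(H+W_s)z_s\ra-2s_1s_2\la z_s,h\ra+s_1^2s_2^2\la h,R_sh\ra .
\]
The first two terms on the right have degree at most three, so $\la h,R_sh\ra\equiv0$. On $B$ we have $h=uz_2$ and $Hz_2=0$. By Lemma \ref{l-kry}, $Rh$ vanishes on $B$, and so do $h$ and $z_2$. Now $Hz_2=0$ in the connected set $\R^d\setminus\supp v_2$, which contains $B$. So $z_2$ vanishes on this set. It vanishes a.e.\ on $\supp v_2$ as well, because $v_2z_2=0$. Thus $f_2=0$. In the same way $f_1=0$, a contradiction.
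\end{proof}

\section{Concentrated States}\label{s-res}

\begin{theorem}\label{t-res}
Let $a=1/(100d)$. For large $L$ we have $\PP\{\Gamma>M\}\le\exp(-\frac12\ell^{1+a})$.
\end{theorem}

If $\Gamma>M$, an eigenvector of some $\chi_xG\chi_x$ yields a function $\psi$ with
\begin{equation}\label{psi}
K\psi=\lambda\chi_x\psi,\qquad0\le\lambda\le2/M,\qquad\max|\psi|=1 .
\end{equation}
In particular $\cA[\psi]\le C/M$. Let $\mathcal R$ be the event that such a $\psi$ exists with $|\psi|=1$ somewhere in the closed unit cell at the origin. By translation invariance it suffices to prove $\PP(\mathcal R)\le5\exp(-\ell^{1+a})$. We use the scales
\[
r_0=\ell^{(2-a)/d},\qquad r_1=(\log\ell)^{1/(2d)},\qquad r_2=(\log\ell)^2,\qquad m=\exp(\ell^{3a}).
\]
On $\mathcal R$, statements (U3) and (U1) of Appendix \ref{a-uc} give
\begin{equation}\label{lower}
\|\psi\|_{B_j}\ge e^{-o(\ell)}\qquad\text{for }|j|\le r_0 .
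\end{equation}
This region contains far more than $\ell$ copies of the configuration $\omega^*$, and $\psi$ has to be stable at the center of each. We shall see that these conditions are nearly independent.

\subsection{Tests}
A \emph{candidate} is a site $k\in\lceil10r_2\rceil\Z^d$ with $|k|\le r_0$. Let $\rho_k(x)=\max(|x-k|-r_1,0)$, and let $Q_k$ be the union of the cells at sites with $\rho_k=0$. A candidate $k$ is a \emph{test} if
\begin{enumerate}[(T1)]
\item $|\omega_j-\omega^*_{j-k}|\le w$ whenever $|j-k|\le2r_1$;
\item every site $x$ with $|x|\le3\ell$ is within distance $\rho_k(x)^{2/3}$ of an inner site.
\end{enumerate}
Let $T$ be the set of tests.

\begin{lemma}\label{l-tests}
With probability at least $1-\exp(-\ell^{1+a})$ we have $|T|\ge\ell^{2-3a/2}$.
\end{lemma}

\begin{proof}
First impose (T2) only for $\rho_k(x)\le r_2$. The resulting conditions are independent for different candidates. Given (T1), this part of (T2) fails with probability at most $\sum_{\rho_k(x)>r_1}\exp(-c\rho_k(x)^{2d/3})=o(1)$. So each of the $\ell^{2-a-o(1)}$ candidates passes with probability at least $\exp(-Cr_1^d)=\ell^{-o(1)}$. By Chernoff's bound at least $2\ell^{2-3a/2}$ of them pass, outside an event of probability $\exp(-\ell^{3/2})$.

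For dyadic $r$ with $cr_2^{2/3}\le r\le\ell$, tile $\{|x|\le4\ell\}$ by cubes of side $r$. Call a cube void if it has no inner site. This has probability at most $e^{-cr^d}$, and $r^d/\log\ell\to\infty$. So outside an event of probability $\exp(-2\ell^{1+a})$ there are, for each $r$, fewer than $C\ell^{1+a}r^{-d}$ void cubes. In particular there are none if $r^d\ge C\ell^{1+a}$. A candidate violating (T2) at some $x$ with $\rho_k(x)>r_2$ is within $Cr^{3/2}$ of a void cube of some such side $r$. The number of these candidates is at most $C\ell^{3(1+a)/2}$.
\end{proof}

We now condition on the information which sites are inner and which of the inequalities in (T1) hold. This determines $T$, and we assume $|T|\ge\ell^{2-3a/2}$. The couplings stay independent. Their densities are bounded by a constant, because $\supp\mu=[0,1]$ and $w$ is fixed.

\subsection{Control sites}
Near most tests, a function of low energy is controlled by few linear functionals.

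\begin{lemma}\label{l-control}
With conditional probability at least $1-3\exp(-\ell^{1+a})$ there are sets of sites $\cC_0,\cC_1$ and a set $T_1\subset T$ with $|\cC_0|\le C\ell^{1-2a}$, $|\cC_1|\le\ell^{1+2a}$, $|T_1|\ge\frac23|T|$, such that for all $\phi$
\begin{align}
\|\phi\|_{Q_k}^2&\le m^2\big(\cA[\phi]+|\Pi_{\cC_0}\phi|^2\big),&&k\in T,\label{V0}\\
\|\phi\|_{Q_k}^2&\le r_1^C\big(\cA[\phi]+|\Pi_{\cC_1}\phi|^2\big),&&k\in T_1.\label{V1}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\mathcal I$ be the set of inner sites with $|j|\le4\ell$. Let $k\in T$, $\Lambda\ge1$, $\cA[\phi]\le1$, and suppose
\begin{equation}\label{probe}
\|\phi\|^2_{B_j}\le\Lambda e^{\rho_k(j)}\qquad\text{for all }j\in\mathcal I.
\end{equation}
We claim that $\|\chi_y\phi\|^2\le C\Lambda$ for every cell of $Q_k$. Replacing $\phi$ by $\lambda_0(K+\lambda_0)^{-1}\phi$ changes it by $O(1)$ in $L^2$, so we may assume $\|K\phi\|\le C$. Let $x$ maximize $e^{-|x-y|}\|\chi_x\phi\|$, and put $r=|x-y|$. If $r\ge\ell$, the claim follows from $\|\phi\|^2\le CL$. Otherwise (T2) provides $j\in\mathcal I$ with $|j-x|\le r^{2/3}$, and (U2) gives
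\[
\|\chi_y\phi\|\le e^{-r}\|\chi_x\phi\|\le Ce^{-r+Cr^{0.9}}(\|\phi\|_{B_j}+1)\le C\Lambda^{1/2}e^{-r/2+Cr^{0.9}}\le C\Lambda^{1/2}.
\]

\emph{Step 2.} For $\cC\subset\mathcal I$ let $\omega^\cC$ be $\omega$ with the couplings in $\cC$ reset to $1/2$. If $\cA_\omega[\phi]+|\Pi_\cC\phi|^2\le1$, then Lemma \ref{l-form}(b),(c) and \eqref{int} give
\begin{equation}\label{reset}
\|\phi\|_{B_j}^2\le C\gamma_j(\omega^\cC)\ \text{ for all }j,\qquad\|\phi\|_{B_j}^2\le C\ \text{ for }j\in\cC.
\end{equation}

\emph{Step 3.} Let $J_1,\dots,J_N\subset\mathcal I$ be disjoint. Let $\Omega_1,\dots,\Omega_N$ be events such that $\Omega_i$ has probability at most $\theta$ in the variables $\omega|_{J_i}$, whatever the other couplings are. Call a sequence of distinct indices admissible if, for each of its terms $i$, the configuration lies in $\Omega_i$ after the sets belonging to the earlier terms have been reset. Integrating in the order of the sequence, we see that a given sequence of length $n$ is admissible with probability at most $\theta^n$. By Markov's inequality, outside an event of probability $(N\theta/n')^n$ there are fewer than $n'^n$ admissible sequences of length $n$. Then some admissible sequence of length less than $n$ has fewer than $n'$ continuations. In other words, after resetting fewer than $n$ of the sets $J_i$, fewer than $n'$ of the remaining events occur.

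We use this three times, together with Corollary \ref{c-avg}. Each time the exceptional probability is at most $\exp(-\ell^{1+a})$.

Take single sites, the events $\{\gamma_j>m\}$, $n'=1$ and $n=\lceil C\ell^{1-2a}\rceil$. This gives $\cC_0$ with $\gamma_j(\omega^{\cC_0})\le m$ on $\mathcal I\setminus\cC_0$. Steps 1 and 2 yield \eqref{V0}.

Take the events $\{\gamma_j>e^{r_2}\}$, $n'=1$ and $n=\lceil\ell^{1+a}\rceil$. This gives $\cC'$ with $\gamma_j(\omega^{\cC'})\le e^{r_2}$ on $\mathcal I\setminus\cC'$.

Finally, for $k\in T$ take $J_k=\{j\in\mathcal I:\rho_k(j)\le r_2\}$ and the event that $\gamma_j>r_1^Ce^{\rho_k(j)}$ for some $j\in J_k$. For large $C$ we have $\theta\le1/20$. With $n'=\lceil|T|/4\rceil$ and $n=\lceil\ell^{1+a}\rceil$ we obtain a union $\cC''$ of fewer than $n$ sets $J_k$. Let $T_1$ consist of the other tests whose event does not occur for $\omega^{\cC''}$, and let $\cC_1=\cC'\cup\cC''$. For $k\in T_1$ we apply \eqref{reset} with $\cC''$ on $J_k$ and with $\cC'$ elsewhere. This gives \eqref{probe} with $\Lambda=Cr_1^C$, and hence \eqref{V1}.
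\end{proof}

\subsection{Incident waves}
Now fix all couplings except the pairs
\[
s_k=(\omega_k-\omega_0^*,\ \omega_{k+e}-\omega_e^*)\in[-w,w]^2,\qquad k\in T.
\]
Call $(s_k)_{k\in T}$ \emph{resonant} if both $\mathcal R$ and the event of Lemma \ref{l-control} occur. For each resonant configuration choose $\psi,\cC_0,\cC_1,T_1$ once and for all.

Translate a test $k$ to the origin. Consider the background which agrees with $\omega$ at the sites $j\ne0,e$ with $|j|\le2r_1$, and with $\omega^*$ elsewhere. Let $\zeta$ be a smooth cutoff supported in $Q_k$ and equal to $1$ for $|x|\le r_1/2$. Define
\[
X_k\phi=R[-\Delta,\zeta]\phi .
\]
The operator $X_k$ does not depend on any of the pairs. The function $X_k\phi$ solves the background equation in $2D$, and by the Combes--Thomas estimate $\|X_k\phi\|_{2D}\le e^{-cr_1}\|\phi\|_{Q_k}$. We regard $X_k$ as a map into $H^1(D)$ and write $|\cdot|$ for the norm there. By Lemma \ref{l-approx}, its Hilbert--Schmidt norm on $L^2(Q_k)$ is at most $Ce^{-cr_1}$.

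Since $\zeta\psi=R_{s_k}(\zeta H^L_\omega\psi+[-\Delta,\zeta]\psi)$, we have $\psi=(X_k\psi)_{s_k}+O(M^{-1/2})$ in $H^1(D)$. Put $\beta_k=b(X_k\psi)$. From \eqref{lower}, \eqref{int} and Lemma \ref{l-form}(d) with $t=M^{-1/2}$ we infer
\begin{equation}\label{stable}
M^{-1/10}\le\beta_k\le C,\qquad|F(s_k;X_k\psi)|\le CM^{-1/2},
\end{equation}
and $\|u_k\psi\|_{-1}+\|u_{k+e}\psi\|_{-1}\le C\beta_k$.

Equip $H^1$ with the Hilbert norm given by $\cE_\omega=\cA_\omega+\Pi_{\cC_0}^*\Pi_{\cC_0}$, and let $k\in T_1$. By \eqref{V0}, $\|X_k\|_{HS}\le m$. By \eqref{V1}, the restriction of $X_k$ to $Y=\ker\Pi_{\cC_1}$ has squared Hilbert--Schmidt norm at most $\eta=e^{-cr_1}$. Note that $1/\eta=\ell^{o(1)}$ and $\eta\log|T|\to0$.

Go through $T_1$ in the order of increasing $\beta_k$. Declare $k$ a \emph{pivot} if $\|X_k\|^2_{HS}>4\eta$ with respect to the norm given by $\cE_\omega+\sum|X_i\cdot|^2$, where $i$ runs over the earlier pivots. Let $\cP$ be the set of pivots, and take adjoints with respect to $\cE_\omega$. Each pivot multiplies $\det(1+\sum X_i^*X_i)$ by at least $1+4\eta\ge e^{2\eta}$. Fischer's inequality for the decomposition $Y\oplus Y^\perp$ then gives
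\[
e^{2\eta|\cP|}\le\det\Big(1+\sum_{i\in\cP}X_i^*X_i\Big)\le e^{\eta|\cP|}(1+m^2|T|)^{C\ell^{1+2a}} .
\]
Hence $|\cP|\le\ell^{1+6a}$, and $T'=T_1\setminus\cP$ has at least $|T|/2$ elements.

The \emph{type} of a resonant configuration consists of $T'$, $\cP$, $\cC_0$, the vector $\Pi_{\cC_0}\psi$ rounded to multiples of $1/L$, and the powers $t_i$ of two with $t_i/2<\beta_i\le t_i$, $i\in\cP$. There are at most $3^{|T|}\exp(C\ell^{2-2a})\le4^{|T|}$ types.

\subsection{Counting}
Let $\theta>0$ be small, take $n_0$ from Lemma \ref{l-pair}, and restrict each $s_k$ to an $n_0$-grid. Fix a type and the values $s_k$ for $k\notin T'$. Let $\cB$ be the finite set of resonant configurations with these data.

\begin{lemma}\label{l-cells}
Fix $\delta>0$. For large $L$ there are numbers $\Lambda_t\ge0$, indexed by the powers $t\ge M^{-1/10}$ of two, with $\sum_t\Lambda_t\le\ell^{3/2}$ and the following property. Let $U\subset T'$ and $1\le n\le|T|$. Suppose that the members of $\cB'\subset\cB$ agree outside $U$ and satisfy
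\[
\max_{k\in U}\beta_k\le t,\qquad\sum_{k\in U}\beta_k^2\le nt^2 .
\]
Then $\cB'$ splits into at most $\exp(n+\Lambda_t)$ classes, in each of which every $X_k\psi$, $k\in U$, varies by at most $\delta t$.
\end{lemma}

\begin{proof}
Let $\omega,\omega'$ be members of $\cB'$ and $z=\psi'-\psi$. Lemma \ref{l-form}(b) gives $\cA_\omega[\psi']\le C/M+Cnt^2$. Since the types agree, $\cE_\omega[z]\le Cnt^2$.

Let $i$ be a pivot with $t_i\le t$. By \eqref{V0} and \eqref{int}, $\|X_iz\|_{2D}\le m^2t$ and $\|X_iz\|_B\le Ct_i$. If $t_i\le m^{-C_2}t$, with $C_2$ large, then (U1) gives
\begin{equation}\label{piv}
|X_iz|\le t/|T|.
\end{equation}
If $m^{-C_2}t<t_i\le t$, Lemma \ref{l-approx} splits $\cB'$ into $\exp(C(\log m)^{d+2})$ parts within which \eqref{piv} holds. Let $e^{\Lambda_t}$ be the product of these numbers over all such pivots. A given pivot is of the second kind for at most $C\log m$ values of $t$. Thus $\sum_t\Lambda_t\le C|\cP|(\log m)^{d+3}\le\ell^{3/2}$.

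In each part of the common refinement fix one member $\omega$. All differences $z$ then lie in a ball of radius $C\sqrt n\,t$ for the norm given by $\cE_\omega+\sum_{i\in\cP,\,t_i\le t}|X_i\cdot|^2$. A test $k\in U$ is not a pivot, and the pivots preceding it have $t_i\le t$. So $\|X_k\|_{HS}^2\le4\eta$ in this norm. By Lemma \ref{l-sud} the part splits into at most $\exp(Cn\eta\delta^{-2}\log|T|)\le e^n$ classes as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-res}]
We subdivide $\cB$ in stages. At the beginning of a stage we have a set of configurations which agree outside $U$ and satisfy $\beta_k\le t$ on $U$. Initially $U=T'$ and $t$ is a constant. A stage consists of three splittings.

First split according to $n=\lceil t^{-2}\sum_{k\in U}\beta_k^2\rceil$, which takes at most $|T|$ values. Then split into the classes of Lemma \ref{l-cells}. In each class pick one member, with function $\hat\psi$, and let $S=\{k\in U:b(X_k\hat\psi)\ge t/4\}$. Suppose $\delta$ is small in terms of $n_0$. Then every member of the class has $\beta_k\le t/2$ on $U\setminus S$. For $k\in S$ it satisfies, by \eqref{lip} and \eqref{stable},
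\[
|F(s_k;X_k\hat\psi)|\le CM^{-1/2}+C\delta t^2\le b(X_k\hat\psi)^2/n_0 .
\]
By Lemma \ref{l-pair} there are at most $(\theta n_0^2)^{|S|}$ possible values of $(s_k)_{k\in S}$. Split according to them, and continue with $U\setminus S$ and $t/2$.

By \eqref{stable} the set $U$ is empty once $t<M^{-1/10}$. So after at most $C\ell$ stages only single configurations remain. Along each branch the sets $S$ partition $T'$. Moreover, $\sum n\le2|T|+C\ell$, because each $k$ contributes a geometric series with largest term at most $1$. The number of leaves of a tree is at most the largest product of branching numbers along a branch. Hence
\[
|\cB|\le|T|^{C\ell}\exp(2|T|+C\ell+\ell^{3/2})\,(\theta n_0^2)^{|T'|}\le e^{3|T|}\,\theta^{|T|/2}\,n_0^{2|T'|}.
\]
Summing over the types and the values outside $T'$, we find that the fraction of resonant grid configurations is at most $(4e^3\sqrt\theta)^{|T|}$. Averaging over the translations of the grids gives the same bound for the normalized Lebesgue measure of the resonant set. Its conditional probability is thus at most $(C\sqrt\theta)^{|T|}$, with $C$ independent of $\theta$. For small $\theta$ this is below $e^{-|T|}$. Together with Lemmata \ref{l-tests} and \ref{l-control} we obtain $\PP(\mathcal R)\le5\exp(-\ell^{1+a})$.
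\end{proof}

\begin{proof}[Proof of Theorem \ref{t-tail}]
By Theorem \ref{t-res}, the measure $\PP$ satisfies the assumptions of Theorem \ref{t-ext} for every $q$. This proves \eqref{tail}.

Take $h\in C_0^\infty(-2,2)$ with $0\le h\le1$ and $h=1$ on $[-1,1]$. Then $N(\varepsilon)-N(0)\le\E\tr\chi_0h(H_\omega/\varepsilon)$. Let $L=\lfloor\varepsilon^{-4}\rfloor$. By the Helffer--Sj\"ostrand formula and the Combes--Thomas estimate, replacing $H_\omega$ by $H^L_\omega$ changes this expectation by less than any power of $\varepsilon$, see \cite{K99,V2}. Since $\tr\chi_0h(H_\omega^L/\varepsilon)$ is bounded, \eqref{tail} completes the proof.
\end{proof}

\section{Wegner Estimate and Localization}\label{s-msa}

We derive the Wegner estimate from \eqref{tail} by an induction on scales based on Cartan's lemma. The method is due to Bourgain \cite{B}. It was developed for lattice models with non-monotone potentials by Kr\"uger \cite{Kr}.

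Fix $|E|\le1$. For a cube $\Lambda$ of $l^d$ sites let $G_\Lambda$ be the resolvent at $E$ of the operator on the torus of side $l$ formed with $\omega|_\Lambda$. Call $\Lambda$ \emph{good} if $\|G_\Lambda\|<\exp(l^{1/4})$ and $\|\chi_xG_\Lambda\chi_y\|\le e^{-\sqrt l}$ whenever $x,y$ have torus distance at least $l/10$. Otherwise call it \emph{bad}.

\begin{proposition}\label{p-msa}
There is an integer $A=A(d)$ such that the following holds for $q\ge4dA^2$ and $l\ge l_0(q)$, uniformly in $E$. If a cube of side $l$ is bad with probability at most $l^{-q}$, then a cube of side $L\in[l^A,l^{A^2}]$ is bad with probability at most $L^{-q}$.
\end{proposition}

\begin{proof}
Write $G$ for the resolvent on the torus of side $L$.

\emph{Step 1.} Let $G_z$ belong to the $l$-cube centered at $z$. Let $\zeta_z$ be a cutoff equal to $1$ within distance $l/5$ of $z$ and supported within distance $l/4$. Then
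\begin{equation}\label{gri}
(H^L_\omega-E)\zeta_zG_z\chi_z=\chi_z+Y_z,\qquad Y_z=[-\Delta,\zeta_z]G_z\chi_z,
\end{equation}
and $\|Y_z\|\le Cl^de^{-\sqrt l}$ if the cube is good. If all $l$-cubes are good, summation over $z$ shows that $G$ exists and
\begin{equation}\label{param}
\Big\|G-\sum_z\zeta_zG_z\chi_z\Big\|\le e^{-\sqrt l/4}.
\end{equation}

\emph{Step 2.} Partition the sites into boxes with sides between $l$ and $2l$. Call an $l$-cube \emph{dangerous} if, for some union of boxes, resampling the couplings in this union makes the cube bad with probability greater than $l^{-q/2}$. The empty union is allowed, so bad cubes are dangerous. The property depends only on the couplings in the cube. Since a cube meets at most $2^d$ boxes, Markov's inequality bounds its probability by $Cl^{-q/2}$. Outside an event of probability $(CL^dl^{-q/2})^{5A^2}\le L^{-q}/2$ there are fewer than $5A^2$ disjoint dangerous cubes. Then the union $S$ of the boxes meeting dangerous cubes consists of at most $C$ boxes.

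Resample the couplings in $S$. Cubes disjoint from $S$ stay good. Each of the $Cl^d$ other cubes is either contained in $S$ or not dangerous, so it becomes bad with probability at most $l^{-q/2}$. Hence there is a configuration $\omega'$, equal to $\omega$ outside $S$, for which all $l$-cubes are good.

\emph{Step 3.} Fix one of the at most $L^C$ possible sets $S$, and couplings outside $S$ for which such an $\omega'$ exists. Let $G'$ be the resolvent for $\omega'$, and let $\chi$ be the characteristic function of $\bigcup_{j\in S}\supp u_j$. Only $Cl^d$ terms of \eqref{param} contribute to $G'\chi$. Split each of these $G_z$ at the energy $l^{d+1}$. This gives $\chi G'\chi=G_1+G_2$ with $\|G_2\|\le C/l$, $\|G_1\|\le e^{\sqrt l}$ and $\operatorname{rank}G_1\le l^{C_3}$, where $C_3$ depends only on $d$. For $W=\sum_{j\in S}\xi_ju_j$ put
\[
\mathsf D(\xi)=\det\big(1+(1+WG_2)^{-1}WG_1\big).
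\]
This function is holomorphic for $|\xi_j|<7$, with $\mathsf D(0)=1$ and $|\mathsf D|\le\exp(l^{C_3+1})$. For $\omega=\omega'+\xi$ we have $G=G'-G'\chi(1+W\chi G'\chi)^{-1}WG'$. By Cramer's rule, $\|G\|\le\exp(2l^{C_3+1})/|\mathsf D(\xi)|$.

Cartan's lemma \cite[Lecture 11]{Le} implies the following. If $h$ is holomorphic for $|t|<7$, $h(0)=1$ and $|h|\le e^b$, then $|\{t\in[0,1]:|h(t)|\le e^{-y}\}|\le Ce^{-cy/b}$. We apply it on the rays through $\xi=0$ and choose $A\ge4(C_3+d+2)$. The probability in $\omega|_S$ that $\|G\|\ge\exp(L^{1/4})$ is then at most $C^{|S|}\exp(-cl^{d+1})$. The sum over $S$ is less than $L^{-q}/2$.

\emph{Step 4.} Suppose $\|G\|<\exp(L^{1/4})$ and $S$ is as in Step 2. Let $|x-y|\ge L/10$ and $\psi=G\chi_yf$ with $\|f\|=1$. There is a shell of width $cL$ around $x$, within distance $L/20$ of $x$, which avoids $S$. The cubes centered in it are good. For its sites $z$ the adjoint of \eqref{gri} gives $\|\chi_z\psi\|\le\frac12\max_{|z'-z|\le l}\|\chi_{z'}\psi\|$. By iteration, $\|\chi_z\psi\|\le2^{-cL/l}\|G\|$ in the middle of the shell. Take a cutoff $\zeta$ which equals $1$ near $x$ and drops to $0$ in the middle of the shell. Then $\zeta\psi=G[-\Delta,\zeta]\psi$, and so $\|\chi_x\psi\|\le e^{-\sqrt L}$.
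\end{proof}

\begin{proof}[Proof of Theorem \ref{t-weg}]
We may assume $q\ge4dA^2$. Let $l$ be large. By \eqref{tail} and the Combes--Thomas estimate, with probability at least $1-l^{-q}$ a cube of side $l$ satisfies
\begin{equation}\label{ini}
\|G_\Lambda\|\le l^{1/4},\qquad\|\chi_xG_\Lambda\chi_y\|\le Cl^{1/4}\exp(-cl^{-1/4}|x-y|)
\end{equation}
for all $|E|\le l^{-1/4}$. Such a cube is good. Iterating Proposition \ref{p-msa} along $l,l^A,l^{A^2},\dots$ proves the theorem with $\delta=l^{-1/4}$ and $L_0=l^A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-loc}]
We use the variable energy multiscale analysis in the form of \cite[Chapter 3]{St} and \cite[Theorem 3.1, Corollary 3.2]{DS}. Besides independence for disjoint cubes, the geometric resolvent and eigenfunction inequalities, and Weyl type trace bounds, it has two hypotheses. The first is that $\PP\{\dist(E,\spec H_\omega^L)\le\exp(-L^\Theta)\}\le L^{-q}$ for all $E$ in an open set $I_0$ and all large $L$, where $\Theta<1/2$ and $q>d$. The second concerns one sufficiently large scale $l$ and an open interval $I_1\subset I_0$. With probability at least $1-l^{-2\xi}$, the resolvent between the inner third and the boundary layer of the cube must be bounded by $\exp(-l^\beta)$ for all $E\in I_1$, where $\beta>2\Theta$. The conclusion is exponential localization in $I_1$, and the dynamical bound of Theorem \ref{t-loc} for $p<\min(2\xi,(q-d)/4)$.

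Our finite volume operators depend only on the couplings in the cube, and they agree with $H_\omega$ outside a boundary layer of fixed width. So the structural conditions hold once lengths are measured in multiples of a fixed large integer. Given $p$, choose $q$ and $\xi$ large. Theorem \ref{t-weg} supplies the first hypothesis with $\Theta=1/4$. Estimate \eqref{ini} supplies the second at any large scale $l$, with $\beta=2/3$ and $I_1=(-l^{-1/4},l^{-1/4})$.
\end{proof}

\appendix

\section{Unique Continuation}\label{a-uc}

We use the following known estimates for $H=-\Delta+V$ with real bounded $V$. The constants depend on $V$ only through a bound on $\|V\|_\infty$.

\begin{enumerate}[(U1)]
\item (Three ball inequality.) Let $D',D''$ be balls with closure in a ball $D'''$. There is $\vartheta>0$ such that solutions of $H\phi=0$ in $D'''$ satisfy $\|\phi\|_{H^1(D'')}\le C\|\phi\|_{D'}^\vartheta\|\phi\|_{D'''}^{1-\vartheta}$.
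\item Let $\phi\in H^2$ satisfy $\|\chi_y\phi\|\le e^{|y-x|}\|\chi_x\phi\|$ for all $y$, and let $|j-x|\le r\le\ell$. Then $\|\chi_x\phi\|\le C\exp(Cr^{1.35})(\|\phi\|_{B_j}+\|H\phi\|)$.
\item Let $H\phi=0$ on $\R^d$ and $|\phi|\le1=|\phi(x_0)|$. For $|x-x_0|\le r$, $r\ge2$, the supremum of $|\phi|$ over the unit ball about $x$ is at least $\exp(-Cr^{4/3}\log r)$. If $d=2$, it is at least $\exp(-Cr\log^{3/2}r)$.
\item On the torus $\R^d/L\Z^d$, every $\phi$ in the spectral subspace of $H$ for $(-\infty,1]$ satisfies $\|\phi\|^2\le C\sum_j\|\phi\|_{B_j}^2$, with $C$ independent of $L$.
\end{enumerate}

Statements (U1) and (U2) are special cases of the quantitative unique continuation principle in \cite[Section 3]{BKl}, whose exponent is $r^{4/3}\log r$. The two parts of (U3) are \cite[Lemma 3.10]{BKe} and \cite[Theorem 1.2]{LMNN}. Statement (U4) is contained in \cite{NTTV}.

\section{Covering Numbers}\label{a-cov}

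The argument for the first lemma is that of Bebendorf and Hackbusch \cite{BH}.

\begin{lemma}\label{l-approx}
Consider the solutions of $H\phi=0$ in $2D$, normed by $\|\cdot\|_{2D}$. Their restriction to $H^1(D)$ has Hilbert--Schmidt norm at most $C$. For $\varepsilon\le1/2$, the image of the unit ball is covered by $\exp(C|\log\varepsilon|^{d+2})$ sets of diameter $\varepsilon$.
\end{lemma}

\begin{proof}
Insert $n+1$ equally spaced concentric balls from $\frac32D$ to $2D$. By Caccioppoli's inequality, the norm of $\nabla\phi$ on one of them is at most $Cn$ times the norm of $\phi$ on the next. Suppose that $\phi$ has mean zero on each of the $Cn^d$ cubes of a grid of mesh $c/n$ contained in $2D$. By Poincar\'e's inequality, the norm of $\phi$ then drops by a factor $4$ every two balls. Thus the restriction has norm at most $C2^{-n}$ on a subspace of codimension $Cn^d$. Both claims follow.
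\end{proof}

\begin{lemma}\label{l-sud}
Let $X_1,\dots,X_N$ be linear maps from a finite-dimensional Euclidean space into Hilbert spaces, with $\|X_k\|_{HS}^2\le\eta$. The unit ball is covered by $\exp(C\eta\varepsilon^{-2}\log(N+1))$ sets on each of which every $X_k$ varies by at most $\varepsilon$.
\end{lemma}

\begin{proof}
By the dual Sudakov inequality \cite[Section 3.3]{LT}, the unit ball is covered by $\exp(C\varepsilon^{-2}(\E\|\mathsf g\|_*)^2)$ balls of radius $\varepsilon/2$ for any seminorm $\|\cdot\|_*$, where $\mathsf g$ is a standard Gaussian vector. For $\|\cdot\|_*=\max_k|X_k\cdot|$, Gaussian concentration gives $\E\|\mathsf g\|_*\le C\sqrt{\eta\log(N+1)}$.
\end{proof}

\end{document}
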